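\documentclass[aps,prb,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\kp}{{\bf k}_{\parallel}}
\newcommand{\rp}{{\bf r}_{\parallel}}
\newcommand{\G}{{\bf G}}
\newcommand{\h}{{\bf h}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}

\begin{document}
\title{Exact Reduction of the Three Dimensional Schr\"odinger Equation\\
for Multilayers to Finitely Many Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, at a given energy, the three dimensional Schr\"odinger equation of a laterally periodic multilayer can be replaced without error by a one dimensional Schr\"odinger equation with a finite Hermitian matrix potential. All bound and scattering states are retained, no spurious solution appears, and the current is preserved. The planar lattice, the parallel Bloch vector and the stacking sequence are arbitrary. The potential may be strong, abrupt and Coulomb singular, and no large gap between transverse energies is required. For a potential of size $v$, of order $v^4\log^4v$ channels suffice. We prove that the fourth power is optimal for envelopes that stay close to the plane wave amplitudes. Consequences for spin transmission and quantum well states are derived.
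\end{abstract}
\maketitle

\section{Introduction}

Spin dependent transmission through magnetic films, and the quantum well states seen in photoemission from them, are commonly described by one dimensional models~\cite{slon,curti}. The electrons, however, move in a three dimensional crystal potential that is not weak and that changes within one atomic plane at an interface. It is natural to ask whether a one dimensional equation can reproduce this motion exactly.

Abbott, Rasamny and Fernando~\cite{arf} proposed a reduction in which the wave function is a planar Bloch state multiplied by a single envelope $\phi(z)$. As we explain in Sec.~\ref{sec:model}, a nonconstant envelope of that kind exists only where the potential is additive. The envelope theory of Burt and Foreman~\cite{burt,foreman} is exact, but it consists of infinitely many integro-differential equations. Finite local equations are obtained from it by perturbation theory and further approximations, and this remains so in its recent extension to several valleys~\cite{ermoneit}. Feshbach's projection~\cite{feshbach} leaves finitely many channels without error, but its effective potential is an integral operator.

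Exact reductions of elliptic equations to finitely many ordinary differential equations go back to Kirchg\"assner~\cite{kirch}. Mielke~\cite{mielke} obtained one for all bounded solutions in a two dimensional strip. The method needs a gap between transverse energies that is large compared with the potential. In a strip such gaps always exist, but in a film the transverse energies $|\kp+\G|^2$ have constant mean spacing. Unbounded gaps are known for rational lattices and rational $\kp$, and they underlie the decay theorems of Refs.~\onlinecite{elton,filonov}. Even there the gaps known to exist are only logarithmic in the energy~\cite{gaps}, which leads to a number of channels exponential in the potential. Whether every planar lattice has unbounded gaps is noted as open in Ref.~\onlinecite{elton}, and we know of no later resolution.

Here we obtain an exact reduction without large gaps. The result is an equation
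\[
-\zeta''+W(z;E)\,\zeta=E\,\zeta
\]
with a Hermitian $N\times N$ matrix $W$. It holds for every planar lattice and every $\kp$, under a square summability condition on the planar Fourier coefficients of the potential. The number $N$ is polynomial in the potential, with an exponent that we show to be optimal for this type of reduction. To our knowledge, neither the reduction nor the bound on $N$ was known.

Two ideas are borrowed. The first is the spatial averaging of Mallet-Paret and Sell~\cite{mps,klsz}, developed for parabolic equations: near a well chosen cutoff, a potential acts almost like its average. We prove a quantitative form of it that admits singular potentials. The second is the use of a potential as a control for a linear Hamiltonian system, as in proofs of Franks' lemma~\cite{lrr}. We use it in a feedback form whose constants do not depend on $N$.

In what follows we first specify the model. We then derive the reduced equation, collect its properties in Theorem~\ref{thm:main}, and prove the matching lower bound in Theorem~\ref{thm:sharp}. Finally we turn to spin transmission and confined states.

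\section{Model and Assumptions}\label{sec:model}

We set $\hbar^2/2m=1$ and take $z$ perpendicular to the layers. The potential is periodic in $\rp=(x,y)$ with respect to a lattice $\Gamma$, whose unit cell $\Omega$ has area $|\Omega|$. For $\kp$ in the first Brillouin zone we expand over the reciprocal lattice,
\[
\Psi=\sum_\G u_\G(z)\,e^{i(\kp+\G)\cdot\rp},\qquad
U=\sum_\G U_\G(z)\,e^{i\G\cdot\rp}.
\]
The wave function has $s$ spin components and $U$ is a Hermitian $s\times s$ matrix. For collinear magnetization each spin is treated separately with $s=1$, and otherwise $s=2$. At real energy $E$, the equation $(-\nabla^2+U)\Psi=E\Psi$ reads
\begin{equation}
-u_\G''+(\lambda_\G-E)u_\G+\sum_{\G'}U_{\G-\G'}u_{\G'}=0,
\qquad \lambda_\G=|\kp+\G|^2 .
\label{eq:full}
\end{equation}
A \emph{solution} is a locally $H^2$ function satisfying this equation for all $z$. It is \emph{tempered} if its $L^2$ norm on $\Omega\times(z,z+1)$ grows at most polynomially in $z$. Bound states and scattering states are tempered.

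Write the planar average as $U_0(z)=V(z)+B(z)$, with $V$ scalar and $B$ traceless. Thus $B$ is the mean exchange field, and $B=0$ when $s=1$. We fix numbers $v_\G$ and $v_B$ with
\begin{equation}
v^2=v_B^2+\sum_\G v_\G^2<\infty ,
\label{eq:v}
\end{equation}
and call $U$ \emph{admissible} if, for all $z$,
\begin{equation}
\int_z^{z+1}|V|^2\le v_0^2,\qquad
\int_z^{z+1}|U_\G|^2\le v_\G^2\quad(\G\ne0),\qquad
\int_{-\infty}^{\infty}|B|^2\le v_B^2 .
\label{eq:adm}
\end{equation}
This is our only assumption on the potential. For $s=1$ it covers the following cases, with $v$ independent of the thickness.
\begin{itemize}
\item Any sequence of slabs drawn from a finite list of square integrable slab potentials. Arbitrary lateral shifts are allowed, since they change only the phases of the $U_\G$.
\item Screened Coulomb potentials $e^{-\alpha r}/r$, with bounded charges and a bounded number of nuclei per unit volume. A nucleus at height $z_a$ contributes a multiple of $e^{-q|z-z_a|}/q$ to $U_\G$, where $q^2=|\G|^2+\alpha^2$. Hence one may take $v_\G=O(|\G|^{-3/2})$.
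\end{itemize}

Let us see why a single product does not suffice. In Eqs.~(8) and (9) of Ref.~\onlinecite{arf}, both $\xi(x,y,z)\phi(z)$ and $\xi$ solve the Schr\"odinger equation with the same potential, at energies $E$ and $E_\parallel$. Subtracting the two equations gives
\[
2\phi'\,\partial_z\xi=-\left[\phi''+(E-E_\parallel)\phi\right]\xi .
\]
On an interval where $\phi'\neq0$, this is a first order equation in $z$ whose coefficient does not involve $\rp$. Therefore $\xi=\chi(\rp)f(z)$, and $U=E_\parallel+\nabla^2\chi/\chi+f''/f$ wherever $\xi\ne0$. The potential is then additive. We shall instead allow several envelopes, and let $\Psi$ depend on both their values and their slopes.

\section{Envelope Functions for the Full Problem}\label{sec:red}

\subsection{Choice of the cutoff}

Fix $0<\epsilon\le1/2$ and $0<d\le1$. We call a cutoff $\lambda$ \emph{$d$-separated} if $\lambda\ge d$ and $|\lambda_\G-\lambda|\ge d$ for all $\G$. Let $P$ project on the channels with $\lambda_\G<\lambda$, let $Q=1-P$, and let $N$ be the rank of $P$, including spin. We consider energies $|E|\le(1-\epsilon)\lambda$ and define
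\begin{equation}
\tau=\sqrt{\lambda-E},\quad \mu=K\sqrt\lambda,\quad
\beta_\G=\max(\sqrt{\lambda_\G},\mu),\quad
\delta_\G=\frac{|\lambda_\G-\lambda|}{\beta_\G}.
\end{equation}
Here $K\ge2$ is an absolute constant, fixed in Sec.~\ref{sec:feedback}. The letters $C$ and $c$ denote positive constants that depend only on $\Gamma$, $\epsilon$ and $d$. We write $a\asymp b$ when $cb\le a\le Cb$. With $g(\delta)=\delta^{-1}+\delta^{-1/2}$, put
\begin{equation}
w_\G=\frac{g(\delta_\G)}{\beta_\G},\qquad
\eta=v\lambda^{-1/4}+\Big(\sum_{\G\ne\G'}w_\G\,v_{\G-\G'}^2\,w_{\G'}\Big)^{1/2}.
\label{eq:eta}
\end{equation}
For a $d$-separated cutoff we have $\tau\asymp\mu\ge c$, $d/\mu\le\delta_\G\le\beta_\G$ and $w_\G\le C$.

The number $\eta$ is the small parameter of the theory. It can be made small for a potential of any strength, while the separation $d$ stays fixed.

\begin{lemma}\label{lem:cut}
There is $d=d(\Gamma,\epsilon)$ such that, for every $\Lambda\ge2$, the interval $[\Lambda,(1+\epsilon)\Lambda]$ contains a $d$-separated cutoff with $\eta\le Cv\Lambda^{-1/4}\log\Lambda$.
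\end{lemma}

\begin{proof}
At most $C_\Gamma\Lambda$ of the $\lambda_\G$ lie below $4\Lambda$, and each excludes an interval of length $2d$. For small $d$, the $d$-separated cutoffs therefore form a set $\Sigma\subset[\Lambda,(1+\epsilon)\Lambda]$ of measure at least $\epsilon\Lambda/2$. It suffices to prove that, uniformly in the reciprocal vector $\h\neq0$,
\begin{equation}
\int_\Sigma\sum_\G w_\G w_{\G+\h}\,d\lambda\le C\Lambda^{1/2}\log^2\Lambda .
\label{eq:avg}
\end{equation}
The lemma then follows on multiplying by $v_\h^2$, summing over $\h$, and dividing by the measure of $\Sigma$.

Call $\G$ near if $\lambda_\G\le4\Lambda$, and far otherwise. For $\lambda\in\Sigma$, a far vector has $w_\G\le C\lambda_\G^{-3/4}$. A near vector has $w_\G\le Cf(|\lambda_\G-\lambda|)$, where
\[
f(x)=(1+x)^{-1}+\Lambda^{-1/4}(1+x)^{-1/2}.
\]
Pairs of far vectors contribute at most $C\Lambda\sum_{\rm far}\lambda_\G^{-3/2}\le C\Lambda^{1/2}$ to (\ref{eq:avg}). Mixed pairs contribute at most $C\Lambda\cdot\Lambda^{-3/4}\int_0^{3\Lambda}f\le C\Lambda^{1/2}$.

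For a near pair put $t=|\lambda_{\G+\h}-\lambda_\G|$. One of the two distances to $\lambda$ is at least $t/2$. Hence the integral of $w_\G w_{\G+\h}$ is at most
\[
Cf(t/2)\int_0^{t/2}f+C\int_{t/2}^{3\Lambda}f^2
\le C\Big(\frac1{1+t}+\Lambda^{-1/2}\Big)\log\Lambda .
\]
Now $\lambda_{\G+\h}-\lambda_\G=2(\kp+\G)\cdot\h+|\h|^2$. Confining this quantity to a unit interval confines $\kp+\G$ to a strip of width $1/(2|\h|)\le C$. Such a strip contains at most $C\Lambda^{1/2}$ near vectors. Thus the sum of $(1+t)^{-1}$ over near pairs is at most $C\Lambda^{1/2}\log\Lambda$, and (\ref{eq:avg}) follows.
\end{proof}

From now on $\lambda$ is $d$-separated and $\eta\le\eta_0$, where $\eta_0=\eta_0(\Gamma,\epsilon,d)$ is sufficiently small.

\subsection{Uncoupled channels}

The planar average $V$ shifts all channels together, and this shift may far exceed $d$. We therefore keep it in the unperturbed operators
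\[
H_\G=-\partial_z^2+\lambda_\G-E+V(z).
\]
Growth is measured against the weight
\begin{equation}
\rho(z,z')=\exp\int_I\Big(\tau+\frac{V}{2\tau}\Big),
\end{equation}
where $I$ is the interval between $z$ and $z'$. Since $\int_I|V|\le v(1+|I|)$,
\begin{equation}
\rho(z,z')\ge c\,e^{(1-C\eta)\tau|z-z'|},\qquad
\rho(z,z'')\le C\rho(z,z')\rho(z',z'').
\label{eq:rho}
\end{equation}
The second relation is an equality with $C=1$ when $z'$ lies between $z$ and $z''$.

The scaled Cauchy data of a function $f$ in channel $\G$ are
\[
Y_\G=(\beta_\G^{1/2}f,\ \beta_\G^{-1/2}f').
\]
For a sequence $u=(u_\G)$ we write $Y=(Y_\G)$, with the $\ell^2$ norm.

\begin{lemma}\label{lem:one}
(i) If $\lambda_\G<\lambda$, every solution of $H_\G f=0$ satisfies
\[
|Y_\G(z)|\le C\rho(z,z')\,e^{-c\delta_\G|z-z'|}\,|Y_\G(z')| .
\]
(ii) If $\lambda_\G>\lambda$, then $H_\G$ has a Green function with
\[
|\partial_z^i\partial_{z'}^j\cG_\G(z,z')|\le
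C\beta_\G^{\,i+j-1}\rho(z,z')^{-1}e^{-c\delta_\G|z-z'|}
\]
for $z\ne z'$ and $i,j\in\{0,1\}$. In this case every nonzero solution of $H_\G f=0$ has $|f(z)|/\rho(z,0)\to\infty$ at one end of the line.
\end{lemma}

\begin{proof}
Put $\kappa^2=\lambda_\G-E$, and suppose first that $\kappa^2\ge\tau^2/4$. Then $\kappa\asymp\beta_\G$ and $|\kappa-\tau|\asymp\delta_\G$. The function $f_+=\exp\int_0^zq_+$, with $q_+=\kappa+r$, solves $H_\G f_+=0$ if $r'+2\kappa r=V-r^2$. We solve this in the form
\[
r(z)=\int_{-\infty}^ze^{-2\kappa(z-z')}\,(V-r^2)(z')\,dz' .
\]
The term with $V$ is at most $Cv\kappa^{-1/2}\le C\eta$. A contraction argument therefore gives a solution with $|r|\le C\eta\le\kappa/2$. Reflection in $z$ gives a second solution $f_-=\exp(-\int_0^zq_-)$ with the same bounds.

Integrating the equation for $r$ over an interval $I$ gives
\[
\int_Iq_\pm=\int_I\Big(\kappa+\frac V{2\kappa}\Big)+O\Big(\frac{\eta+\eta^2|I|}{\kappa}\Big).
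\]
We have $1/\kappa\le C\delta_\G$. Replacing $V/2\kappa$ by $V/2\tau$ costs at most $|\kappa-\tau|\,v(1+|I|)/(2\kappa\tau)$. Hence
\begin{equation}
\int_Iq_\pm=\log\rho+(\kappa-\tau)|I|+O(1+\eta\,\delta_\G|I|).
\label{eq:wkb}
\end{equation}
Since $q_\pm\asymp\beta_\G$, expanding $f$ in $f_\pm$ proves (i) and the last assertion of (ii). The Green function is
\[
\cG_\G(z,z')=\frac{f_+(z_<)f_-(z_>)}{(q_++q_-)f_+f_-},
\]
where the denominator is the constant Wronskian. Evaluating the denominator at $z_<$ and using (\ref{eq:wkb}) proves the bound in (ii).

If $\kappa^2<\tau^2/4$, then $\lambda_\G<\lambda$, $\beta_\G=\mu$ and $\delta_\G\le C\tau$. For $V=0$ the propagator of $Y_\G$ has norm at most $Ce^{2\tau|I|/3}$. By Gronwall's inequality, $V$ multiplies this bound by at most $\exp(C\mu^{-1}\int_I|V|)\le Ce^{C\eta\tau|I|}$. Comparison with (\ref{eq:rho}) proves (i).
\end{proof}

\subsection{Elimination of the high channels}

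Let $\gamma=c_1/\mu$, with $c_1>0$ so small that $\gamma\le\min(\tau,\mu)/4$ and that $2\gamma$ is below all the rates $c\delta_\G$ in Lemma~\ref{lem:one}.

\begin{lemma}\label{lem:graph}
Equation (\ref{eq:full}) has a $2N$ dimensional space $\cS$ of solutions that contains all tempered solutions. For each $z$, the map $\Psi\mapsto PY(z)$ is a bijection of $\cS$ onto $\mathbb C^{2N}$, and
\begin{equation}
QY(z)=R(z)\,PY(z),\qquad \|R(z)\|\le C\eta ,
\label{eq:graph}
\end{equation}
with $R$ continuous. If two admissible potentials $U$ and $\hat U$ agree on $[z-\ell,z+\ell]$, then $\|R(z)-\hat R(z)\|\le Ce^{-\gamma\ell}$.
\end{lemma}

\begin{proof}
\emph{Norms.} For functions of $z$ we use
\[
\|f\|_p^2=\sum_{j\in\mathbb Z}\|f\|^2_{L^p(j,j+1)},\qquad p=4,\ 4/3 .
\]
Let $e_\delta(z)=e^{-\delta|z|}$. Direct integration gives $\|e_\delta(\cdot-z_0)\|_4^2\le Cg(\delta)$ and $\sum_j\|e_\delta\|_{L^2(j,j+1)}\le Cg(\delta)$. The inequalities of Young, H\"older and Minkowski then give
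\begin{equation}
\begin{aligned}
\|e_\delta*f\|_4&\le Cg\,\|f\|_{4/3},&\qquad
\sup|e_\delta*f|&\le Cg^{1/2}\|f\|_{4/3},\\
\|e_\delta*f\|_4&\le Cg^{1/2}\|f\|_{L^1},&
\sup|e_\delta*f|&\le\|f\|_{L^1},\\
\|U_\G f\|_{4/3}&\le v_\G\|f\|_4\quad(\G\ne0),&
\|Bf\|_{L^1}&\le v\|f\|_4 ,
\end{aligned}
\label{eq:young}
\end{equation}
where $g=g(\delta)$.

Fix $z_0$ and a weight $\omega(z)=\rho(z,z_0)e^{-\gamma'|z-z_0|}$, with $\gamma'=0$ or $\gamma$. Define
\begin{gather*}
n_\G(u)=w_\G^{-1/2}\|u_\G/\omega\|_4,\qquad
m_\G(u)=n_\G(u)+\sup_z\frac{|Y_\G(z)|}{\omega(z)},\\
\|u\|_\omega^2=\sum_\G n_\G(u)^2,\qquad [u]_\omega^2=\sum_\G m_\G(u)^2 .
\end{gather*}

\emph{The integral equation.} Equation (\ref{eq:full}) is $H_\G u_\G=-F_\G$, where
\[
F_\G=\sum_{\G'\ne\G}U_{\G-\G'}u_{\G'}+Bu_\G .
\]
In a $P$ channel, let $(\cI u)_\G$ be the solution of $H_\G f=-F_\G$ with zero Cauchy data at $z_0$. In a $Q$ channel, let $(\cI u)_\G=-\int\cG_\G F_\G$. In both cases Lemma~\ref{lem:one} and (\ref{eq:rho}) bound the scaled Cauchy data of $(\cI u)_\G$ by
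\[
C\beta_\G^{-1/2}\,\omega(z)\,\big(e_{c\delta_\G/2}*|F_\G/\omega|\big)(z).
\]
Applying (\ref{eq:young}) and $w_\G=g(\delta_\G)/\beta_\G$, we get
\[
m_\G(\cI u)\le C\sum_{\G'\ne\G}w_\G^{1/2}v_{\G-\G'}w_{\G'}^{1/2}\,n_{\G'}(u)
+Cv\,(w_\G/\beta_\G)^{1/2}\,n_\G(u).
\]
The matrix in the first term has Hilbert--Schmidt norm at most $\eta$. In the second term $v(w_\G/\beta_\G)^{1/2}\le Cv\lambda^{-1/4}$. Therefore
\begin{equation}
[\cI u]_\omega\le C\eta\,\|u\|_\omega .
\label{eq:contr}
\end{equation}

Given $y\in\mathbb C^{2N}$, let $u^0$ vanish in the $Q$ channels and solve $H_\G u^0_\G=0$ in the $P$ channels, with data $y$ at $z_0$. Lemma~\ref{lem:one}(i) gives $[u^0]_\omega\le C\|y\|$. By (\ref{eq:contr}), the equation
\begin{equation}
u=u^0+\cI u
\label{eq:LP}
\end{equation}
has a unique solution with $\|u\|_\omega<\infty$. It satisfies $PY(z_0)=y$ and
\begin{equation}
\|QY(z_0)\|\le C\eta\|y\|,\qquad \|Y(z)\|\le C\omega(z)\|y\| .
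\label{eq:bounds}
\end{equation}

The corresponding $\Psi$ solves the Schr\"odinger equation as a distribution. It is locally bounded in $z$ with values in $H^{1/2}(\Omega)\subset L^4(\Omega)$, so $U\Psi\in L^{4/3}_{\rm loc}$. Elliptic regularity gives successively $\Psi\in W^{2,4/3}_{\rm loc}\subset L^{12}_{\rm loc}$, then $\Psi\in W^{2,12/7}_{\rm loc}\subset L^\infty_{\rm loc}$, and finally $\Psi\in H^2_{\rm loc}$.

\emph{The space $\cS$.} Let $\cS$ consist of all solutions with $\|u\|_\omega<\infty$. Each of them satisfies (\ref{eq:LP}) with $y=PY(z_0)$. In a $P$ channel this is uniqueness for the initial value problem, and in a $Q$ channel it follows from the last assertion of Lemma~\ref{lem:one}. Hence $\dim\cS=2N$.

The space does not depend on $z_0$, because the weights for different $z_0$ are equivalent. It does not depend on $\gamma'$, because the two spaces are nested and have equal dimension. This proves (\ref{eq:graph}). The continuity of $R$ follows from that of $Y(z)$ for $H^2_{\rm loc}$ functions.

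Since $w_\G^{-1}\le\beta_\G^{3/2}$ and $H^1(j,j+1)\subset L^4(j,j+1)$, the sum $\sum_\G w_\G^{-1}\|u_\G\|^2_{L^4(j,j+1)}$ is bounded by a multiple of $\|\Psi\|^2_{H^2(\Omega\times(j,j+1))}$. The potential is uniformly locally square integrable, so the interior elliptic estimate bounds this in turn by a multiple of $\|\Psi\|^2_{L^2(\Omega\times(j-1,j+2))}$, uniformly in $j$. As $\omega$ grows exponentially, every tempered solution lies in $\cS$.

\emph{Locality.} Let $U=\hat U$ on $I=[z_-,z_+]$, where $z_\pm=z_0\pm\ell$. Let $u\in\cS$ and $\hat u\in\hat\cS$ have the same data $y$ at $z_0$, and put $\tilde u=(u-\hat u)1_I$. The weights $\rho$ and $\hat\rho$ agree on $I$. So (\ref{eq:bounds}) with $\gamma'=\gamma$ bounds the Cauchy data $\tilde Y$ of $u-\hat u$ at the ends:
\[
\|\tilde Y(z_\pm)\|\le C\rho(z_\pm,z_0)\,e^{-\gamma\ell}\|y\| .
\]
By Green's formula, $\tilde u=\cI\tilde u+b$ on $I$. Here $b_\G=0$ in the $P$ channels, and in a $Q$ channel $b_\G$ is the boundary term. By Lemma~\ref{lem:one}(ii), its scaled data at $z$ are at most
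\[
C\sum_\pm|\tilde Y_\G(z_\pm)|\,\rho(z,z_\pm)^{-1}e^{-c\delta_\G|z-z_\pm|}.
\]
Now take $\gamma'=0$. By (\ref{eq:rho}), the norm $[b]_\omega$ taken over $I$ is at most $Ce^{-\gamma\ell}\|y\|$. Using (\ref{eq:contr}) once gives $\|\tilde u\|_\omega\le Ce^{-\gamma\ell}\|y\|$. Using it again gives $\|\tilde Y(z_0)\|\le Ce^{-\gamma\ell}\|y\|$, which is the claim.
\end{proof}

\subsection{Conservation of flux}

Let $W_P(z)$ be the usual plane wave truncation, that is, the $N\times N$ matrix with entries
\[
(W_P)_{\G\G'}=\lambda_\G\,\delta_{\G\G'}+U_{\G-\G'}(z),\qquad \lambda_\G,\lambda_{\G'}<\lambda .
\]
With $\beta={\rm diag}(\beta_\G)$, define
\[
\nu(z)=\|\beta^{-1/2}U(\cdot,z)\beta^{-1/2}\|,\qquad
\sigma=\sup_z\int_z^{z+1/\mu}\nu .
\]
The embedding $H^{1/2}(\Omega)\subset L^4(\Omega)$ gives $\nu(z)\le C\|U(\cdot,z)\|_{L^2(\Omega)}$. Also $\nu\le\|U\|_\infty/\mu$. Hence
\begin{equation}
\sigma\le C\min\big(v\lambda^{-1/4},\ \|U\|_\infty/\lambda\big)\le C\eta .
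\label{eq:sigma}
\end{equation}
On $\cS$, the vector $y=PY$ obeys the closed equation
\begin{equation}
y'=(L_0+L_1)y,\qquad
L_0=\begin{pmatrix}0&\mu\\ (W_P-E)/\mu&0\end{pmatrix}.
\label{eq:L}
\end{equation}
Here $L_1y=(0,\ P\beta^{-1/2}U\beta^{-1/2}(Ry)_1)$, where $(Ry)_1$ is the first component of $Ry$. Thus $\|L_1\|\le C\eta\nu$.

Equation (\ref{eq:L}) is exact, but $y$ does not carry all of the current. For two solutions, the conserved flux is
\[
\sum_\G\big(u_\G^\dagger\tilde u_\G'-u_\G'^{\,\dagger}\tilde u_\G\big)=\langle Y,J\tilde Y\rangle,
\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
On $\cS$ it equals $\langle y,JZ\tilde y\rangle$, with $Z=1+J^{-1}R^\dagger JR$. Write $M^\sharp=J^{-1}M^\dagger J$, and call $M$ Hamiltonian if $M^\sharp=-M$. Then $L_0$ is Hamiltonian and $Z^\sharp=Z$.

Define $S=Z^{1/2}$ by the binomial series. Then $S^\sharp=S$, so $S^\dagger JS=JZ$, and the flux equals $\langle Sy,JS\tilde y\rangle$. Conservation of flux shows that $Z$ is absolutely continuous, with
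\[
Z'=[L_0,Z]-L_1^\sharp Z-ZL_1 .
\]
Differentiating the series term by term gives $S'=[L_0,S]+S_1$, with $\|S_1\|\le C\|L_1\|$. The large matrix $L_0$ therefore passes unchanged into the equation for $Sy$:
\begin{equation}
(Sy)'=(L_0+L_2)\,Sy,\qquad L_2=(S_1+SL_1)S^{-1},\qquad \|L_2\|\le C\eta\nu .
\label{eq:L2}
\end{equation}
This equation conserves the form $J$, so $L_2$ is Hamiltonian. Moreover, $L_2(z)$ is an explicit function of $R(z)$ and $U(\cdot,z)$. At a point where two potentials agree, that function gives
\begin{equation}
\|L_2-\hat L_2\|\le C\nu\,\|R-\hat R\| .
\label{eq:L2lip}
\end{equation}

\subsection{Recovery of the Schr\"odinger form}\label{sec:feedback}

The matrix $L_2$ still contains a position dependent mass and irregular first order terms. We now exchange them for a continuous scalar and vector potential. In the variable $t=\mu z$, Eq.~(\ref{eq:L2}) has the generator $D+M_0+M_2$, where
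\[
D=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
M_0=\begin{pmatrix}0&0\\ (W_P-E)/\mu^2&0\end{pmatrix},\qquad M_2=L_2/\mu .
\]
Since $\|W_P-E\|\le2\lambda+\mu\nu$,
\begin{equation}
\int_t^{t+1}\|M_0\|\le\frac2{K^2}+\sigma,\qquad
\int_t^{t+1}\|M_2\|\le C\eta\sigma .
\label{eq:M}
\end{equation}

We substitute $Sy=T\Phi$, where $T=(1-X)^{-1}(1+X)$ and $X$ is Hamiltonian. Then $T^\dagger JT=J$, so the flux is unchanged. The vector $\Phi$ obeys $\dot\Phi=(D+M_0+\cC)\Phi$ provided that
\begin{equation}
\dot X=[D+M_0,X]+\tfrac12(1-X)M_2(1+X)-\tfrac12(1+X)\,\cC\,(1-X).
\label{eq:X}
\end{equation}
We are free to choose $\cC$. Writing $X$ in terms of four Hermitian blocks, we take
\begin{equation}
X=\begin{pmatrix}X_1+iX_0&X_2\\X_3&-X_1+iX_0\end{pmatrix},\qquad
\cC=\begin{pmatrix}2iX_0&0\\6X_1-X_2+6X_3&2iX_0\end{pmatrix}.
\label{eq:C}
\end{equation}
Every term of (\ref{eq:X}) is then Hamiltonian. Write that equation as $\dot X=\cL X+\cN(X,t)$, with $\cL X=[D,X]-\cC/2$. In components, $\dot X=\cL X$ is
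\[
\dot X_0=-X_0,\qquad \dot X_1=X_3,\qquad \dot X_2=-2X_1,\qquad
\dot X_3=-3X_1+\tfrac12X_2-3X_3 .
\]
This system has scalar coefficients and characteristic polynomial $(x+1)^4$. Hence $\|e^{t\cL}\|\le C_0e^{-t/2}$ for $t\ge0$, with an absolute constant $C_0$ that does not depend on $N$.

We have $\cN(0,t)=M_2/2$. On the ball $\|X\|\le r\le1/2$, the map $\cN(\cdot,t)$ has Lipschitz constant at most
\[
p(t)=C_1\big(\|M_0(t)\|+\|M_2(t)\|+r\big),
\]
with $C_1$ absolute. By (\ref{eq:M}) we can fix $K$ large, and then take $\eta_0$ and $r$ small, so that
\begin{equation}
\sup_t\int_{-\infty}^tC_0\,e^{-(t-t')/4}\,p(t')\,dt'\le\tfrac12 .
\label{eq:small}
\end{equation}
The equation
\[
X(t)=\int_{-\infty}^te^{(t-t')\cL}\,\cN(X(t'),t')\,dt'
\]
is then a contraction on the continuous Hamiltonian functions with values in that ball. Its unique solution satisfies (\ref{eq:X}) and
\begin{equation}
\sup_t\|X(t)\|\le C\eta\sigma .
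\label{eq:Xb}
\end{equation}

This step preserves locality. Let $U=\hat U$ on $[z_0-\ell,z_0+\ell]$, and put $t_0=\mu z_0$ and $t_1=t_0-\mu\ell/2$. On $[t_1,t_0]$ we have $M_0=\hat M_0$. Lemma~\ref{lem:graph} and (\ref{eq:L2lip}) give $\|M_2-\hat M_2\|\le Ce^{-\gamma\ell/2}\nu/\mu$ there. So $\Delta=\|X-\hat X\|$ satisfies
\[
\Delta(t)\le C\vartheta(t)+\int_{t_1}^tC_0e^{-(t-t')/2}p(t')\Delta(t')\,dt',
\qquad \vartheta(t)=e^{-\gamma\ell/2}+e^{-(t-t_1)/4}.
\]
Since $\vartheta(t')\le e^{(t-t')/4}\vartheta(t)$ for $t'\le t$, the bound (\ref{eq:small}) gives $\Delta\le2C\vartheta$. As $\gamma\le\mu/4$, we conclude that
\begin{equation}
\|X(t_0)-\hat X(t_0)\|\le Ce^{-\gamma\ell/2}.
\label{eq:Xloc}
\end{equation}

\subsection{The one dimensional equation}

Let $\iota$ be the inclusion of the $P$ channels among all channels, and define
\[
\cA=2\mu X_0,\qquad \delta W=\mu^2(6X_1-X_2+6X_3),\qquad
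\cT=(\iota+R)S^{-1}T .
\]
The equation for $\Phi$ says precisely that
\[
\Phi=\big(\mu^{1/2}\phi,\ \mu^{-1/2}(\partial_z-i\cA)\phi\big),
\]
where the $N$ component envelope $\phi$ satisfies
\begin{equation}
-(\partial_z-i\cA)^2\phi+(W_P+\delta W)\,\phi=E\,\phi .
\label{eq:env}
\end{equation}
The first order term is removed by setting $\phi=\cU\zeta$, where $\cU$ is the unitary solution of $\cU'=i\cA\,\cU$ with $\cU(0)=1$. This gives
\begin{equation}
-\zeta''+W\zeta=E\,\zeta,\qquad W=\cU^\dagger(W_P+\delta W)\,\cU=W^\dagger .
\label{eq:final}
\end{equation}
We can now collect the results.

\begin{theorem}\label{thm:main}
Let $U$ be admissible, let $\lambda$ be $d$-separated with $\eta\le\eta_0(\Gamma,\epsilon,d)$, and let $|E|\le(1-\epsilon)\lambda$. There are continuous Hermitian $N\times N$ matrices $\cA(z)$ and $\delta W(z)$, and continuous maps $\cT(z)$, all depending on $E$ and $\kp$, with the following properties.

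(a) The formula $Y(z)=\cT(z)\Phi(z)$ maps the solutions of (\ref{eq:env}), or equivalently of (\ref{eq:final}), one to one onto a space of exact solutions of (\ref{eq:full}). This space contains every tempered solution.

(b) Flux is preserved: $\langle Y,J\tilde Y\rangle=\zeta^\dagger\tilde\zeta'-\zeta'^{\,\dagger}\tilde\zeta$.

(c) For all $z$,
\[
\|\cT-\iota\|\le C\eta,\qquad
\|\delta W\|+\sqrt\lambda\,\|\cA\|\le C\eta\,\min\big(v\lambda^{3/4},\ \|U\|_\infty\big).
\]

(d) Translating $U$ in $z$ translates $\cT$, $\cA$ and $\delta W$. If two admissible potentials agree on $[z-\ell,z+\ell]$, then at $z$
\[
\|\cT-\hat\cT\|+\lambda^{-1/2}\|\cA-\hat\cA\|+\lambda^{-1}\|\delta W-\delta\hat W\|
\le Ce^{-c\ell/\sqrt\lambda}.
\]

Moreover, for every lattice, every $\kp$, every $E$ and every choice of bounds (\ref{eq:v}), a cutoff meeting the hypotheses exists with $d=d(\Gamma,\epsilon)$ and
\begin{equation}
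N\le(1+5\epsilon)\,\frac{s|\Omega|}{4\pi}\,|E|+C(1+v)^4\log^4(2+v).
\label{eq:N}
\end{equation}
The same cutoff serves for all admissible potentials.
\end{theorem}

\begin{proof}
Parts (a) and (b) follow from Lemma~\ref{lem:graph} and the two changes of variable above. Part (c) follows from (\ref{eq:graph}), (\ref{eq:sigma}) and (\ref{eq:Xb}). The estimate in (d) follows from Lemma~\ref{lem:graph} and (\ref{eq:Xloc}). Translation covariance holds because neither the space $\cS$ nor the unique small solution $X$ depends on a choice of origin.

For the last statement, apply Lemma~\ref{lem:cut} with
\[
\Lambda=\max\big\{|E|/(1-\epsilon),\ C'(1+v)^4\log^4(2+v)\big\}.
\]
For large $C'$ this gives $\eta\le\eta_0$. The lattice point count $N\le s|\Omega|\lambda/4\pi+C\sqrt\lambda$ then yields (\ref{eq:N}).
\end{proof}

For a bounded potential, part (c) says that the plane wave truncation becomes exact after a correction of norm $O(\lambda^{-1/4}\log\lambda)$, at the cutoffs of Lemma~\ref{lem:cut}. This bound is uniform in $z$.

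The theorem also contains a scalar equation of the kind sought in Ref.~\onlinecite{arf}. Take $s=1$ and $\kp$ in the interior of the Brillouin zone, and fix $\lambda$ strictly between the two lowest $\lambda_\G$. Then $N=1$. Since $\sum w_\G^2<\infty$, we have $\eta\le Cv$. For $|E|<\lambda$ and small enough $v$, Eq.~(\ref{eq:final}) is therefore an exact scalar equation, although $U$ is not additive and the stack may be arbitrarily thick.

\subsection{Optimality of the number of channels}

The first term in (\ref{eq:N}) is asymptotically optimal. For $U=0$ the bounded solutions already span a space of dimension $2s|\Omega|E/4\pi+O(\sqrt E)$, and this cannot exceed $2N$.

We now show that the power $v^4$, and the rate $\lambda^{-1/4}$ in Lemma~\ref{lem:cut}, are optimal up to logarithms. The geometric input is the observation of Bambah and Chowla~\cite{bc} on gaps between sums of two squares. Take $s=1$ and $U=2A\cos(\h\cdot\rp)$, where $A>0$ and $\h$ is a shortest nonzero reciprocal vector. For this potential $v=\sqrt2A$.

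\begin{theorem}\label{thm:sharp}
There are $\lambda_0,c_0>0$, depending only on $\Gamma$, with the following property. Let $\lambda\ge\lambda_0$ and $|E|\le\lambda$, and let $\kp$ be arbitrary. Suppose that a $2N$ dimensional space of solutions for this potential satisfies $QY(z)=R(z)PY(z)$ for all $z$, with $PY(z)$ ranging over $\mathbb C^{2N}$. Then
\[
\sup_z\|R(z)\|\ge c_0\min(1,\ A\lambda^{-1/4}).
\]
In particular, $\sup_z\|R\|\le c_0/2$ forces $\lambda\ge16A^4$, and hence $N\ge cv^4$.
\end{theorem}

\begin{proof}
The points $\kp+\G$ lie on equally spaced lines parallel to $\h$. Choose the outermost such line whose chord in the disc of radius $\sqrt\lambda$ has half length at least $|\h|$. The next line fails this condition, so the half length is at most $C\lambda^{1/4}$. Let $\kp+\G$ be the last point inside the disc on this chord, in the direction of $\h$, and put $\G'=\G+\h$. Then
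\[
\lambda_\G<\lambda\le\lambda_{\G'},\qquad
\lambda_{\G'}-\lambda_\G\le C\lambda^{1/4},\qquad
\beta_\G=\beta_{\G'}=\mu .
\]
Equation (\ref{eq:full}) reads $Y_\G'=D_\G Y_\G+(\Theta Y)_\G$ in every channel, where
\[
D_\G=\begin{pmatrix}0&\beta_\G\\(\lambda_\G-E)/\beta_\G&0\end{pmatrix},\qquad
\Theta=\begin{pmatrix}0&0\\ \beta^{-1/2}U\beta^{-1/2}&0\end{pmatrix},\qquad
\|\Theta\|\le\frac{2A}\mu .
\]
Put $\theta=\sup_z\|R\|$. We may assume $\theta\le1$. Differentiating $QY=RPY$ shows that the $2\times2$ block $r=R_{\G'\G}$ obeys
\[
r'=D_{\G'}r-rD_\G+\frac A\mu\begin{pmatrix}0&0\\1&0\end{pmatrix}
+\big(\Theta R-RP\Theta(\iota+R)\big)_{\G'\G}.
\]
The last term has norm at most $6\theta A/\mu$. Multiply by $D_\G/\mu$, which has norm $1$, and take the trace. Since ${\rm tr}([D_\G,r]D_\G)=0$ and $\|D_{\G'}-D_\G\|=(\lambda_{\G'}-\lambda_\G)/\mu$, we obtain
\[
\frac d{dz}\,{\rm Re}\,{\rm tr}(rD_\G/\mu)\ge
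\frac1\mu\big[A-2\theta(\lambda_{\G'}-\lambda_\G)-12\theta A\big].
\]
The trace is bounded on the whole line, so the bracket cannot be positive. Hence $\theta\ge A/(C\lambda^{1/4}+12A)$.
\end{proof}

Theorem~\ref{thm:sharp} applies to every reduction in which $\cT$ stays close to $\iota$, as it does in Theorem~\ref{thm:main}(c). It does not exclude smaller systems built on a basis adapted to a particular potential.

\section{Applications to Metallic Multilayers}

\subsection{Spin transmission}

Consider a stack between two crystalline leads, so that $U$ equals a $z$-periodic potential $U^\pm$ for large $\pm z$. For collinear magnetization the leads may be magnetic. For a Co/Cu/Co trilayer with an arbitrary angle between the magnetizations, we take $s=2$, with Co films of finite thickness and nonmagnetic leads. The spin rotation is then part of $U$, and no matching rule has to be imposed.

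The potentials $U^\pm$ are themselves admissible. By Theorem~\ref{thm:main}(d), their reduced equations (\ref{eq:env}) have periodic coefficients. By (a) and (b), the propagating Bloch waves of each lead correspond to the bounded Floquet solutions of its reduced equation, with the same wave numbers and currents.

Let $Y^\pm=\cT^\pm\Phi^\pm$ be a combination of such waves, and let $Y=\cT\Phi$ be a solution for the stack. Then
\[
Y-Y^\pm=\cT(\Phi-\Phi^\pm)+(\cT-\cT^\pm)\Phi^\pm .
\]
The last term decays exponentially as $z\to\pm\infty$, by (d). The map $\cT$ is bounded above and below, by (c). Thus $Y-Y^\pm\to0$ if and only if $\Phi-\Phi^\pm\to0$.

It follows that the three dimensional problem and Eq.~(\ref{eq:env}) have the same scattering states, with the same amplitudes. The coefficients $T_{\uparrow\uparrow}(\kp)$ and $T_{\uparrow\downarrow}(\kp)$, and with them the Landauer conductance~\cite{landauer}, are given exactly by a flux conserving $2N\times2N$ transfer matrix. The bound (\ref{eq:N}) is uniform in $\kp$.

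\subsection{Energy spectrum of confined states}

A square integrable solution $\Psi$ belongs to $H^2$, so $Y$, and hence $\zeta$, is square integrable in $z$. Conversely, $W$ is uniformly locally integrable, so a square integrable solution $\zeta$ of (\ref{eq:final}) has square integrable derivative. It therefore yields a square integrable $\Psi$.

Consequently, $E$ is the energy of a confined state at $\kp$ if and only if it is an eigenvalue of
\[
-\partial_z^2+W(z;E,\kp),
\]
and the multiplicities agree. This includes states embedded in the continuum of the substrate. The flux between any two confined states vanishes, so their data span an isotropic subspace of $\mathbb C^{2N}$. The multiplicity is thus at most $N$, which is bounded by (\ref{eq:N}).

Part (d) also controls the dependence on film thickness. For a crystalline film of thickness $L$, choose the bounds (\ref{eq:adm}) to cover the two single interface structures as well. In each half of the film and the medium beyond it, the coefficients of (\ref{eq:env}) then differ from those of the nearer interface alone by $O(e^{-cL/\sqrt\lambda})$. The interfaces can therefore be treated once and reused for all thicknesses, as is assumed in phase analyses of quantum well spectra~\cite{curti}, with an exponentially small error in the coefficients.

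\section{Conclusions}

We have reduced the three dimensional Schr\"odinger equation of a multilayer exactly to a finite, local and Hermitian one dimensional equation. The reduction needs no separability, slow variation, weak coupling or large transverse gap. It reproduces the confined states and the scattering amplitudes. Its channel number is asymptotically optimal in the energy and, among reductions close to the plane wave truncation, optimal up to a logarithmic factor in the strength of the potential.

Some limitations remain. The effective potential depends on the energy, and we have not optimized the constants. For noncollinear magnetization the channel number grows with the total magnetic thickness through $v_B$, so two semi-infinite noncollinear magnets are not covered. Neither are bounded potentials that violate (\ref{eq:v}). We do not know whether the logarithm in (\ref{eq:N}) can be removed.

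\end{document}
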